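# Wandering domains near homoclinic tangencies of any index: prescribed statistics and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos proved that historic contracting wandering domains are dense in Newhouse domains of certain dissipative saddle-foci with one unstable direction. We extend this to every dimension, every unstable index and every regularity $1\le r\le\infty$, and we prescribe the behaviour of the domain. It can be made to follow, along a set of times of density one, any given orbit of a related basic set along which $m$-dimensional volume is contracted. The integer $m$ is determined by the non-real multipliers in the homoclinic class. A converse shows that the volume condition is sharp, apart from the case of equality.

## 1. Introduction

Let $M$ be a closed Riemannian manifold of dimension $d\ge2$. For a diffeomorphism $g$, let $\mathcal M_g(y)$ be the set of accumulation points of the measures $\frac1n\sum_{j<n}\delta_{g^jy}$.

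In this paper a *wandering domain* is always contracting and non-trivial. It is a non-empty connected open set $D$ such that the sets $g^n(D)$ are pairwise disjoint, $\operatorname{diam}g^n(D)\to0$, and the common $\omega$-limit set $\omega(D)$ of its points is not a periodic orbit. All $y\in D$ have the same set $\mathcal M_g(y)$, written $\mathcal M_g(D)$. The domain is *historic* if $\mathcal M_g(D)$ has more than one element. It *follows* a point $x$ if
$$\lim_{n\to\infty}\frac1n\sum_{j<n}\ \sup_{y\in D}\operatorname{dist}(g^jy,g^jx)=0 .$$
In that case $\mathcal M_g(D)=\mathcal M_g(x)$. This is the condition used to define *strong pluripotency* in [KNS].

### Known results

- **Surfaces.** Building on Colli and Vargas [CV], Kiriki and Soma [KS] proved that historic wandering domains are dense in dissipative $C^r$ Newhouse domains for $2\le r<\infty$. Berger and Biebler [BB] added $r=\infty,\omega$. Their limit measures include $t\mu+(1-t)\mu'$ for some fixed $t$ and $\mu$ and all invariant measures $\mu'$ of a horseshoe.
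- **Higher dimension.** Barrientos [Ba, Theorem A] proved density in $C^r$ Newhouse domains, $r\ge1$, of saddles with one unstable multiplier $\gamma$ and non-real leading stable multipliers $\lambda e^{\pm i\varphi}$, where $|\lambda^2\gamma|<1<|\lambda\gamma|$. He also treated Tatjer tangencies in dimension three. His proof applies [KS] on a small invariant surface of a return map, so it does not prescribe statistics on a given basic set. Yamamoto [Ya] treated an explicit four-dimensional model of unstable index two.
- **Following a prescribed orbit.** This is known near two explicit models. One is the Colli–Vargas horseshoe [KLNSV]. The other is an affine blender-horseshoe, for itineraries satisfying a majority condition ([KNS] for $2\le r<\infty$, Soma and Tomizawa [ST] for $r=1$). For a model of the second type, not every orbit can be followed [KLNS].

### New results

Order the multipliers of a periodic point so that $|\lambda_1|\ge\dots\ge|\lambda_d|$. Call a saddle a *$k$-focus* if $\lambda_{k+1}=\overline{\lambda_k}\notin\mathbb R$ and no other multiplier has this modulus. For an $f$-invariant probability measure $\mu$ put
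$$\chi_m(\mu)=\inf_{n\ge1}\frac1n\int\log\|{\wedge^m}Df^n\|\,d\mu .$$
This is the integral of the sum of the $m$ largest Lyapunov exponents.

A *basic set* is a transitive, locally maximal hyperbolic set. Saddles are *related* if their orbits are equal or homoclinically related. A basic set is related to a saddle if its periodic points are. We write $\Lambda_g$ and $x_g$ for hyperbolic continuations.

Let $1\le r\le\infty$ and $m\le d$. Let $P$ be a saddle of $f\in\operatorname{Diff}^r(M)$, with $u=\dim W^u(P)$. Our hypotheses are the following.

**(T)** $f$ is a $C^r$ limit of diffeomorphisms for which the continuation of the orbit of $P$ has a homoclinic tangency.

**(F$_m$)** For each $k\in\{1,\dots,m-1\}\setminus\{u\}$, the saddle $P$ is related to a $k$-focus $Q_k$ (possibly $Q_k=P$).

Condition (T) holds throughout any Newhouse domain of $P$. Condition (F$_m$) is $C^1$-open, and it is vacuous when $u=1$ and $m=2$.

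**Theorem A.** *Assume (T) and (F$_m$). Let $\Lambda$ be a basic set related to $P$, and let $x\in\Lambda$ satisfy*
$$\chi_m(\mu)<0\quad\text{for all }\mu\in\mathcal M_f(x).\tag{1}$$
*Then every $C^r$ neighbourhood of $f$ contains a $C^\infty$ diffeomorphism $g$ with a wandering domain $D$ that follows $x_g$. Moreover $\omega(D)\supset\Lambda_g$, and $\operatorname{diam}g^n(D)\to0$ exponentially.*

Call a compact invariant set *$m$-dominated* if it has a dominated splitting $E\oplus F$ whose dominating bundle $F$ has dimension $m$. We allow $E=0$, so every compact invariant set is $d$-dominated.

**Theorem B.** *If $D$ is a wandering domain of $g\in\operatorname{Diff}^1(M)$ and $\omega(D)$ is $m$-dominated, then $\chi_m(\mu)\le0$ for all $\mu\in\mathcal M_g(D)$.*

**Corollary 1.** *Assume (T) and (F$_m$).*

*(a) If $|\lambda_1\cdots\lambda_m|<1$ for some saddle related to $P$, then $f$ is a $C^r$ limit of $C^\infty$ diffeomorphisms with historic wandering domains. Hence such diffeomorphisms are dense in every open set in which these hypotheses hold densely.*

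*(b) Let $\Lambda$ be a basic set related to $P$. Let $\mathcal V$ be a non-empty compact connected set of invariant probability measures on $\Lambda$, all with $\chi_m<0$. Then some $g$ arbitrarily $C^r$-close to $f$ has a wandering domain $D$ such that $\mathcal M_g(D)$ is the continuation of $\mathcal V$. In particular, each measure on $\Lambda$ with $\chi_m<0$ can be made physical.*

The density statement of [Ba, Theorem A] follows from part (a) with $u=1$, $m=3$ and $Q_2=P$. The hypotheses can be met for every $1\le u<m\le d$. Take an affine horseshoe whose fixed points have the required spectra, and create a tangency by an isotopy supported away from it.

Theorem A with $u=1$, $m=2$ gives strong pluripotency for the whole of any related basic set on which two-dimensional areas are uniformly contracted, throughout the Newhouse domain. For the affine blender-horseshoe of [KNS, ST], let $w$ be the frequency of the symbol $0$. Then
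$$\chi_2=\log\lambda_{\rm u}+w\log\lambda_{\rm cs0}+(1-w)\log\lambda_{\rm cs1}.$$
The majority condition forces $w\ge\frac12$, whereas (1) only requires $w$ to exceed a threshold smaller than $\frac12$.

For a single tangency we obtain the following criterion.

**Corollary 2.** *Let $P$ have a homoclinic tangency. Suppose its multipliers are simple and have equal moduli only in conjugate pairs. Put $\lambda_{d+1}=0$, and let $m$ be the least index $k\ne u$ with $|\lambda_k|>|\lambda_{k+1}|$.*

*(a) If $|\lambda_1\cdots\lambda_m|<1$, then $f$ is a $C^r$ limit of diffeomorphisms with historic wandering domains.*

*(b) If $|\lambda_1\cdots\lambda_m|>1$ and the closure $X$ of the tangency orbit is $m$-dominated, then no $g$ that is $C^1$-close to $f$ has a wandering domain with $\omega(D)$ in a small neighbourhood of $X$.*

For $C^1$-generic diffeomorphisms, (T) and (F$_m$) are automatic.

**Corollary 3.** *Let $f$ be $C^1$-generic and let $P$ be any saddle. Let $F$ be the dominating extremal bundle of the finest dominated splitting over the homoclinic class $H(P)$, with $F=TM$ if there is no splitting. For $x$ in a basic set related to $P$, put*
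$$J(x)=\limsup_{n\to\infty}\tfrac1n\log|\det Df^n|_{F(x)}| .$$
*If $J(x)<0$, the conclusion of Theorem A holds with $r=1$. If $J(x)>0$, no $g$ near $f$ has a wandering domain that follows $x_g$ and has $\omega(D)$ in a small neighbourhood of $H(P)$.*

We do not treat the borderline case $\chi_m=0$ or the analytic category. As in the works above, the conclusion is density, not genericity.

### Method and credit

The main external input is the following theorem. For surfaces it is due to Gonchenko, Turaev and Shilnikov [GTS].

**Theorem (Mints–Turaev [MT, Theorem 1], case $r=\infty$).** *If a saddle orbit of a $C^\infty$ diffeomorphism has a homoclinic tangency, then for some arbitrarily $C^\infty$-close diffeomorphism it has corank-one homoclinic tangencies of every order $n$.*

We use only that a tangency of order $n$ provides regular curves $\gamma^u\subset W^u$ and $\gamma^s\subset W^s$ with $|\gamma^u(t)-\gamma^s(t)|=O(|t|^{n+1})$.

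As in [GTS, MT], we flatten such a tangency into an arc of homoclinic points. As in [CV, KS], we then join infinitely many orbit segments by perturbations with disjoint supports.

The new step is Proposition 6. A bounded number of $\varepsilon$-perturbations along the arc reverses the order of $m$ prescribed directions, in a time polynomial in $1/\varepsilon$. Lemma 8 shows that these reversals turn contraction of $m$-volume into contraction of diameter. Mixing directions by means of non-real eigenvalues is an idea from the $C^1$ theory of Bonatti, Díaz and Pujals [BDP]. Sending expanded directions to contracted ones goes back to Mañé; see [BV].

## 2. Preparation

### Condition (1) is robust

Put $\varphi_\ell=\frac1\ell\log\|{\wedge^m}Df^\ell\|$. By subadditivity, the open sets of invariant measures $\{\int\varphi_{2^j}\,d\mu<0\}$ increase with $j$. By (1) they cover the compact set $\mathcal M_f(x)$. So for some $\ell$, the function $\varphi=\varphi_\ell$ satisfies
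$$\limsup_{n\to\infty}\frac1n\sum_{j<n}\varphi(f^jx)<0.\tag{2}$$
For $f'$ that is $C^1$-close to $f$, the conjugacy $\Lambda\to\Lambda_{f'}$ is uniformly close to the identity. Hence (2) also holds for $f'$ and $x_{f'}$, with the same $\ell$. We may therefore replace $f$ by the map given by the next lemma.

Fix a smooth function $\psi$ on $\mathbb R^d$, supported in the unit ball and equal to $1$ on the ball of radius $\frac12$.

**Lemma 1.** *Under (T) and (F$_m$), every $C^r$ neighbourhood of $f$ contains a $C^\infty$ diffeomorphism that satisfies (F$_m$) and the following.*

*(a) There is a compact smooth arc $\Gamma$, disjoint from the orbit of $P$, that lies in a disc of the stable manifold and in a disc of the unstable manifold of this orbit.*

*(b) The orbit of $P$ has a transverse homoclinic point. It is related to a saddle $R$ whose orbit differs from those of $P$ and the $Q_k$.*

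*(c) For each $Q\in\mathcal Q:=\{P,R\}\cup\{Q_k\}_k$, the multipliers are simple and have equal moduli only in conjugate pairs, and the logarithms of the distinct moduli are rationally independent. The vector of the numbers $\frac1\pi\arg\lambda$, one for each non-real pair, is rational for $Q=R$ and Diophantine for $Q\ne R$.*

*Proof.* Let $z$ be a homoclinic point. Choose a ball $U\ni z$ and small discs $\Delta^u\subset W^u$, $\Delta^s\subset W^s$ through $z$ such that $f^{-n}\Delta^u$ and $f^n\Delta^s$, $n\ge1$, stay away from $U$. This persists under perturbation. If $h$ is a diffeomorphism supported in $U$, then $\Delta^u$ lies in the unstable manifold for $f\circ h$, and $h^{-1}\Delta^s$ lies in the stable manifold.

By (T) we may assume that $f$ has a tangency. Approximate $f$ by a $C^\infty$ map. The discs move little in the $C^1$ topology, so a smooth $h$ that is $C^\infty$-close to the identity restores a tangency.

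Apply the Mints–Turaev theorem and take a tangency of large order $n$. In coordinates with $\gamma^u(t)=(t,0,\dots,0)$, put
$$h(y)=y+\psi(y/\rho)\,\bigl(\gamma^s(y_1)-\gamma^u(y_1)\bigr).\tag{3}$$
Then $\|h-\mathrm{id}\|_{C^n}=O(\rho)$, and $h(\gamma^u(t))=\gamma^s(t)$ for $|t|\le\rho/2$. This gives (a). It also covers $r=\infty$, since a basic $C^\infty$ neighbourhood constrains only finitely many derivatives.

Next use an $h$ that is supported near one point of $\Gamma$, fixes that point, and has generic derivative there. The point becomes a transverse homoclinic point, and a subarc of $\Gamma$ survives. The resulting horseshoe provides $R$.

The conditions in (c) are dense among matrices, so a $C^\infty$-small perturbation achieves them. It splits $\Gamma$ into two $C^\infty$-close arcs, one in $\Delta^u$ and one in $\Delta^s$. Formula (3), now with $\rho$ fixed in advance, restores (a) without changing the map near the orbits of $\mathcal Q$. ∎

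### Standing notation

From now until the end of Section 5, $f$ is as in Lemma 1 and satisfies (2).

Choose $p\ge1$ such that $\hat f=f^p$ fixes the points of $\mathcal Q$ and some point of $\Lambda$, and such that $D\hat f(R)$ has real eigenvalues. Choose $P$ in its orbit, and an integer $\nu\ge1$, so that
$$\Gamma\subset W^u(P),\qquad f^\nu(\Gamma)\subset W^s(P).$$
**All congruences below are modulo $p$.**

Replace each $Q\in\mathcal Q$ by a point of its orbit that is related to $P$ under $\hat f$. To see that this is possible, write $Q\to Q'$ if $W^u(Q)$ meets $W^s(Q')$ transversally. This relation is transitive and $f$-equivariant. Choose $Q$ with $P\to Q$. Then $Q\to f^jP$ for some $j$, and therefore $f^jP\to f^{2j}P\to\dots\to P$.

In the same way, choose a mixing component $\Lambda_0$ of $\Lambda$ that is related to $P$ under $\hat f$. We may assume $x\in\Lambda_0$, because if $D$ follows $g^s(x)$ then $g^{-s}(D)$ follows $x$.

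Let $K_0$ be the union of $\Lambda_0$, $\mathcal Q$, and finitely many transverse heteroclinic $\hat f$-orbits joining $P$ to each of these in both directions. Then $K_0$ is chain transitive for $\hat f$, and $K=\bigcup_jf^j(K_0)$ is a compact hyperbolic set. It is disjoint from $\Gamma$, since vectors tangent to $\Gamma$ are contracted in both time directions.

After shrinking $\Gamma$, there is a coordinate ball $U\supset\Gamma$ whose closure is disjoint from the compact set
$$K^*=K\cup\bigcup_{n\ne0}f^n(\Gamma).$$
We identify $U$ with a ball in $\mathbb R^d$.

We use the Lipschitz shadowing lemma (see [Pi]): for small $\eta$, finite or infinite $\eta$-pseudo-orbits in a fixed small neighbourhood of $K$ are $O(\eta)$-shadowed by orbits. It also applies to pseudo-orbits that lie in $K$ except for an initial piece of the forward orbit of a point of $\Gamma$, a final piece of the backward orbit of a point of $\Gamma$, or both. Indeed, only boundedly many terms at the ends lie outside that neighbourhood.

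By (c) there are no resonances. So Sternberg's theorem [St] gives smooth coordinates near each $Q\in\mathcal Q$ in which $\hat f$ is a linear map $A=A_Q$. We take $A$ block diagonal, with blocks of strictly decreasing modulus. Each block is a real number or a multiple of a plane rotation. For $Q=R$ the $2\times2$ blocks are scalar. Thus $E^u=\mathbb R^u\times0$ and $E^s=0\times\mathbb R^{d-u}$. The coordinate domain $N_Q$ is a product of balls in $E^u$ and $E^s$, so small that $f^j(N_Q)\cap U=\emptyset$ for $0\le j\le p$.

## 3. Steering flags

In this section $\varepsilon>0$ is small. The constants, and the required smallness of $\varepsilon$, depend only on the data fixed in Section 2.

**Definition.** Let $z,z'\in\Gamma$. An *$\varepsilon$-link* from $z$ to $z'$ consists of an orbit segment $a,\dots,f^n(a)$ and two matrices $H,H'$ such that

- $n\ge1$, $n\equiv\nu$, and $f^j(a)\notin U$ for $0<j<n$;
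- $|a-z|$, $|f^n(a)-z'|$, $\|H-I\|$ and $\|H'-I\|$ are at most $\varepsilon$.

Its *time* is $n$ and its *matrix* is $H'Df^n(a)H$.

An *$\varepsilon$-path* through $z_0,\dots,z_q$ is a sequence of $\varepsilon$-links from $z_{j-1}$ to $z_j$, for $1\le j\le q$. Its time is the sum of their times, and its matrix is the composition of their matrices.

The links of a path can be chosen independently of one another. They will be joined by a perturbation in Section 5.

**Lemma 2.** *There is $c_0\ge1$ such that the following holds with $\delta=\varepsilon^{c_0}$. Given $Q\in\mathcal Q$ and $z,z'\in\Gamma$, there are $G,G'\in GL_d(\mathbb R)$ and a positive integer $l\le1/\delta$, $l\equiv\nu$, with this property. For all $n\ge1/\delta$ and all $J,J'$ within $\delta$ of $I$, the product*
$$G'J'A^nJG$$
*is the matrix of an $\varepsilon$-link from $z$ to $z'$ of time $l+pn$. If $Q=P$, then $G(T_z\Gamma)\subset E^s$ and $T_{z'}\Gamma\subset G'(E^u)$.*

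*Proof.* We first find a point $a_*$ with $|a_*-z|\le\varepsilon/2$ and a positive integer $l_1=O(\log\frac1\varepsilon)$, $l_1\equiv\nu$, such that
$$f^{l_1}(a_*)=(0,\xi)\in\tfrac12N_Q,\qquad \operatorname{dist}(f^ja_*,K^*)\le\varepsilon\quad(0<j\le l_1).$$
If $Q=P$, take $a_*=z$. Otherwise, consider the $\varepsilon^2$-pseudo-orbit that follows $z$ until it is close to $P$ and then follows the heteroclinic orbit from $P$ to $Q$. An orbit shadowing it enters $\frac12N_Q$ in time $O(\log\frac1\varepsilon)$ and stays there under $\hat f$. So it lies on $E^s$, as required.

Symmetrically, we find $b_*$ within $\varepsilon/2$ of $z'$ and $l_2\equiv0$ with $f^{-l_2}(b_*)=(\zeta,0)$. Again $b_*=z'$ if $Q=P$. Put
$$l=l_1+l_2,\qquad G=Df^{l_1}(a_*),\qquad G'=Df^{l_2}(\zeta,0).$$
The last assertion of the lemma is then clear.

The first and second derivatives of $f^j$, $|j|\le l$, are bounded by $\varepsilon^{-c_1}$ for some $c_1$. Take $c_0=2c_1+2$. For $n\ge1/\delta$ let $a=f^{-l_1}(A^{-n}\zeta,\xi)$. Then $f^{l_1+pn}(a)=(\zeta,A^n\xi)$.

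The vectors $A^{-n}\zeta$ and $A^n\xi$ are exponentially small in $n$, hence smaller than any fixed power of $\varepsilon$. Therefore the segment $a,\dots,f^{l+pn}(a)$ satisfies the conditions on the segment of a link. Moreover
$$Df^{l+pn}(a)=G_n'A^nG_n,$$
where $G_n-G$ and $G'_n-G'$ are smaller than any fixed power of $\varepsilon$. By the choice of $c_0$, the matrices $H=G_n^{-1}JG$ and $H'=G'J'(G'_n)^{-1}$ are within $\varepsilon$ of $I$. They give the required link. ∎

A *flag* is a chain of subspaces $V=(V_0\subset V_1\subset\dots\subset V_d=\mathbb R^d)$ with $\dim V_j=j$. Let $V^{\rm st}$ be the standard flag.

Let $\mathbb T_Q$ be the set of images of $V^{\rm st}$ under invertible matrices with the same block diagonal shape as $A_Q$. It is a product of projective lines, one for each $2\times2$ block, and $A_Q$ acts on it by a translation. This translation is the identity for $Q=R$ and is Diophantine for $Q=Q_k$. Every $V\in\mathbb T_Q$ has $V_u=E^u$.

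**Lemma 3.** *For every $Q\in\mathcal Q$ and every flag $V$, there are $J$ within $\delta$ of $I$ and $V^*\in\mathbb T_Q$ such that, for all $n\ge1/\delta$,*
$$A^nJV=J_nA^nV^*\quad\text{for some }J_n\text{ with }\|J_n-I\|\le\delta^2 .$$

*Proof.* Write $V=OV^{\rm st}$ with $O$ orthogonal. The leading principal minors of $O+tI$ are monic polynomials in $t$, with at most $d^2$ complex roots altogether. Choose $t\in[0,\delta]$ at distance at least $\delta/(4d^2)$ from these roots. Then all these minors have modulus at least $(\delta/4d^2)^d$.

Gaussian elimination gives $O+tI=NS$, with $S$ upper triangular and $N$ lower unipotent. Each entry of $N$ is a minor divided by a leading principal minor, so it is $O(\delta^{-d})$. With $J=I+tO^{-1}$ we have $JV=NV^{\rm st}$.

Let $N_0$ be the block diagonal part of $N$, and put $N_1=NN_0^{-1}$ and $V^*=N_0V^{\rm st}$. Then $N_1-I$ is strictly block lower triangular, with entries $O(\delta^{-2d})$. The moduli of the blocks of $A$ strictly decrease. So $J_n=A^nN_1A^{-n}$ satisfies $\|J_n-I\|=O(\delta^{-2d}\theta^n)$ for some $\theta<1$. This is at most $\delta^2$ for $n\ge1/\delta$. ∎

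**Lemma 4 (waiting).** *Given $z,z'\in\Gamma$ and a flag $V$, there is a flag $V'$ with the following property. For every integer $T\ge(p+1)/\delta$ with $T\equiv\nu$, some $\varepsilon$-link from $z$ to $z'$ has time exactly $T$ and sends $V$ to $V'$.*

*Proof.* Use Lemma 2 with $Q=R$ and $n=(T-l)/p$. Apply Lemma 3 to $GV$ and take $J'=J_n^{-1}$. Since $A_R$ fixes $V^*$, the image of $V$ is $G'V^*$ for every $n$. ∎

A *$k$-pencil* is the set of all flags that agree with a given flag in every dimension other than $k$. It is the projective line of the plane $V_{k+1}/V_{k-1}$.

**Lemma 5.** *There is $c_2$ with the following property. Let $1\le k\le m-1$, let $z_0,z_1,z_2\in\Gamma$, and let $V$ be a flag. Then there is a $k$-pencil each of whose members is the image of $V$ under some $\varepsilon$-path through $z_0,z_1,z_2$ of time at most $\varepsilon^{-c_2}$.*

*Proof.* For the first link, use Lemmas 2 and 3 with $Q=P$, $n=\lceil1/\delta\rceil$ and $J'=J_n^{-1}$. It sends $V$ to a flag $V'\in G'\mathbb T_P$. Thus $T_{z_1}\Gamma\subset V'_u$. From now on $G$ and $G'$ refer to the second link.

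*Case $k\ne u$.* Take $Q=Q_k$ and apply Lemma 3 to $GV'$. For a Diophantine translation there is $C$ such that any $\lceil\delta^{-C}\rceil$ consecutive points of an orbit are $\delta^2$-dense. This is a standard consequence of the Erdős–Turán–Koksma inequality.

So for any $Y\in\mathbb T_Q$ there are $n\in[1/\delta,\,2/\delta+\delta^{-C}]$ and a rotation $O=I+O(\delta^2)$ with $OA^nV^*=Y$. With $J'=OJ_n^{-1}$, the link sends $V'$ to $G'Y$. Hence every flag of $G'\mathbb T_Q$ is reached. This set contains a $k$-pencil because $Q$ is a $k$-focus.

*Case $k=u$.* Take $Q=P$, $n=\lceil1/\delta\rceil$ and $Y=GV'$. By Lemma 2 there is a unit vector $v\in Y_u\cap E^s$. Hence there is also a unit vector $w$ orthogonal to $Y_u+E^s$. In particular $w\in E^u$.

Let $y_1,\dots,y_d$ be an orthonormal basis adapted to $Y$. Apply an orthogonal map $J_0$ that is within $\delta/2$ of $I$ and preserves $Y_u$, chosen so that the new flag and basis satisfy
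$$|\langle y_u,v\rangle|\ge\delta/4,\qquad|\langle y_{u+1},w\rangle|\ge\delta/4 .$$
We keep the letters $Y$ and $y_j$ for them.

The map $A^n$ induces a map $Y_{u+1}/Y_{u-1}\to A^nY_{u+1}/A^nY_{u-1}$. In orthonormal bases adapted to the flags, its matrix is
$$\begin{pmatrix}\alpha&\beta\\0&\gamma\end{pmatrix}.$$
Let $\theta<1$ bound $\|A|_{E^s}\|$ and $\|A^{-1}|_{E^u}\|$. Then
$$|\alpha|\,\delta/4\le|A^nv|\le\theta^n.$$
The linear form $\langle A^{-n}\,\cdot\,,w\rangle$ has norm at most $\theta^n$ and vanishes on $A^nY_u$. Evaluating it at $A^ny_{u+1}$ gives $\delta/4\le\theta^n|\gamma|$. Therefore
$$|\alpha/\gamma|\le16\,\theta^{2n}\delta^{-2}\le\delta^2/4.$$

Rotations $J_1$ of the plane $\operatorname{span}(y_u,y_{u+1})$, by angles at most $\delta/2$, move $Y$ in its $u$-pencil to every line $[1:t]$ with $|t|\le\delta/2$. The image of this line under $A^n$ has cotangent
$$\frac\beta\gamma+\frac{\alpha}{\gamma t}\in\mathbb R\cup\{\infty\}.$$
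These images cover the $u$-pencil of $A^nY$, except possibly for lines whose cotangent is within $\delta/2$ of $\beta/\gamma$. Each missing line is reached by a further rotation $J'$ of angle at most $\delta$. Now use Lemma 2 with $J=J_1J_0$, and note that $G'$ maps pencils to pencils. ∎

**Proposition 6 (reversal).** *There are $c_3$ and $q$, with $q+1\equiv0$, such that the following holds. Let $z_0,\dots,z_q\in\Gamma$, let $V,W$ be flags, and let $T\ge\varepsilon^{-c_3}$ be an integer with $T\equiv q\nu$. Then there is an $\varepsilon$-path through $z_0,\dots,z_q$, of time exactly $T$, whose matrix $L$ satisfies*
$$LV_j\subset W_{d-m+j}\qquad(1\le j\le m-1).\tag{4}$$

*Proof.* The argument follows the Bott–Samelson description of Schubert varieties. For a permutation $\sigma$ of $\{1,\dots,m\}$ put
$$r_\sigma(j,i)=\#\{l\le j:\sigma(l)>i\}.$$
Say that a flag $Y$ is *in position $\sigma$* if
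$$\dim(Y_j\cap W_{d-i})\ge r_\sigma(j,i)\qquad(0\le i,j\le m).$$
Every flag is in position $\mathrm{id}$. For $\sigma_0(l)=m+1-l$ we have $r_{\sigma_0}(j,m-j)=j$. So position $\sigma_0$ implies $Y_j\subset W_{d-m+j}$.

*Claim. If $Y$ is in position $\sigma$ and $1\le k<m$, then the $k$-pencil of $Y$ contains a flag in position $\sigma'=\sigma\circ(k\ \,k{+}1)$.*

Let $i_*$ be the largest $i$ with $Y_{k+1}\cap W_{d-i}\not\subset Y_{k-1}$. Choose $v\in(Y_{k+1}\cap W_{d-i_*})\setminus Y_{k-1}$, and replace $Y_k$ by $Y_k'=Y_{k-1}+\mathbb Rv$. Then
$$\dim(Y'_k\cap W_{d-i})=\begin{cases}\dim(Y_{k-1}\cap W_{d-i})+1,&i\le i_*,\\ \dim(Y_{k+1}\cap W_{d-i}),&i>i_*.\end{cases}$$
On the other hand, $r_{\sigma'}(j,i)=r_\sigma(j,i)$ for $j\ne k$, and
$$r_{\sigma'}(k,i)\le\min\{r_\sigma(k-1,i)+1,\ r_\sigma(k+1,i)\}.$$
This proves the claim.

Next we prove the following by induction on $s$. If $\sigma$ is a product of $s$ adjacent transpositions, then every flag can be sent into position $\sigma$ by an $\varepsilon$-path through any given $2s+1$ points of $\Gamma$, in time at most $s\varepsilon^{-c_2}$.

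The case $s=0$ is trivial. For $\sigma'=\sigma\circ(k\ \,k{+}1)$, Lemma 5 gives a $k$-pencil $\Pi$ all of whose members can be reached with the first two links. Fix a member of $\Pi$. By induction, choose the remaining links, with matrix $L'$, so that this member is sent into position $\sigma$. By the claim, $L'\Pi$ contains a flag in position $\sigma'$. Choose the first two links so as to reach its preimage in $\Pi$. This completes the induction.

The permutation $\sigma_0$ is a product of $m(m-1)/2$ adjacent transpositions, so it requires $m(m-1)$ links. In front of these, place between $1$ and $p$ waiting links from Lemma 4, so that the total number $q$ satisfies $q+1\equiv0$.

The flag produced by the waiting links does not depend on their times. So we first choose the last $m(m-1)$ links to obtain (4). We then choose the waiting times to make the total time equal to $T$, which is possible if $c_3$ is large. ∎

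We also need links that follow a given orbit of $\Lambda$.

**Lemma 7.** *There is $c\ge c_3$ with the following property. Let $z,z'\in\Gamma$, let $y\in f^{-\nu}(\Lambda_0)$, and let $N\ge3\varepsilon^{-c}$ with $N\equiv\nu$. Then there is an $\varepsilon$-link $a,\dots,f^N(a)$ from $z$ to $z'$, with $H=H'=I$, that passes within $\varepsilon$ of every point of $\Lambda$ and satisfies*
$$\operatorname{dist}(f^ja,f^jy)\le\varepsilon\qquad(\varepsilon^{-c}\le j\le N-\varepsilon^{-c}).$$

*Proof.* Put $\eta=\varepsilon^2$. Any two points of $K_0$ are joined by an $\eta$-chain for $\hat f$, contained in $K_0$, of length $O(\eta^{-d})$. To see this, partition $K_0$ into $O(\eta^{-d})$ cells of diameter at most $\eta/3$, take an $\eta/3$-chain, and erase the loops between visits to the same cell.

Fix $j_1\equiv j_2\equiv\nu$ with $j_1$ and $N-j_2$ in $[\frac12\varepsilon^{-c},\varepsilon^{-c}]$. Build an $\eta$-pseudo-orbit of $f$ as follows.

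1. Follow $z$ for a time $O(\log\frac1\eta)$ that is congruent to $\nu$, and jump to $P$.
2. Visit an $\eta$-dense subset of $\Lambda_0$ and return to $P$. This takes time $O(\eta^{-2d})$.
3. Wait on the orbit of $P$, and then follow a chain that reaches $f^{j_1}(y)$ at time exactly $j_1$.
4. Follow $y$ until time $j_2$, and then follow a chain to $P$.
5. Wait again, and then jump to the backward orbit of $z'$ so as to reach $z'$ at time $N$.

For large $c$ there is enough time for these steps. A shadowing orbit is $O(\varepsilon^2)$-close to this pseudo-orbit. Its intermediate points are close to $K^*$, so they are outside $U$. ∎

## 4. Reversal controls eccentricity

For an ellipsoid $\mathcal E\subset\mathbb R^d$ centred at $0$, with semi-axes $s_1\ge\dots\ge s_d>0$, put
$$v(\mathcal E)=s_1\cdots s_m,\qquad\operatorname{ecc}(\mathcal E)=s_1/s_d .$$

**Lemma 8.** *Given $\mathcal E$ and $B\in GL_d(\mathbb R)$, there are flags $V,W$ with the following property. If an invertible matrix $L$ satisfies (4), then $BL\mathcal E$ is contained in an ellipsoid $\mathcal E'$ with*
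$$v(\mathcal E')\le(d\|L\|)^m\,\|{\wedge^m}B\|\,v(\mathcal E),\qquad\operatorname{ecc}(\mathcal E')\le\max\{\operatorname{ecc}(\mathcal E),\ \|B\|\|B^{-1}\|\}.$$

*Proof.* Let $v_1,\dots,v_d$ be orthonormal axes of $\mathcal E$, in the order of the $s_j$. Let $b_1\ge\dots\ge b_d$ be the singular values of $B$, with orthonormal right singular vectors $w_1,\dots,w_d$. Put
$$V_j=\operatorname{span}(v_1,\dots,v_j),\qquad W_{d-i}=\{w_1,\dots,w_i\}^\perp.$$
By (4), the numbers $c_{ij}=\langle Lv_j,w_i\rangle$ vanish for $i+j\le m$. The semi-axes $s_1'\ge\dots\ge s_d'$ of $BL\mathcal E$ are the singular values of the matrix $X=(b_ic_{ij}s_j)$.

Put $\rho_t=d\|L\|\,b_{m+1-t}\,s_t$ for $1\le t\le m$. We claim that, for $k\le m$,
$$s'_1\cdots s'_k\le\text{the product of the $k$ largest of the }\rho_t.\tag{5}$$

Consider a non-zero term in the expansion of a $k\times k$ minor of $X$. It uses distinct rows $i_1,\dots,i_k$ and distinct columns $j_1,\dots,j_k$, with $i_l+j_l\ge m+1$. So the integer intervals
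$$I_l=[m+1-i_l,\ j_l]\cap[1,m]$$
are non-empty. For $t\in I_l$ we have $b_{i_l}s_{j_l}\le b_{m+1-t}s_t$.

An interval $[a,b]\subset[1,m]$ contains at most $b-a+1$ of the $I_l$. If $b<m$, this holds because their right endpoints are distinct. If $a>1$, it holds because their left endpoints are distinct. If $[a,b]=[1,m]$, it holds because $k\le m$. Any union of the $I_l$ is a disjoint union of maximal intervals, so Hall's marriage condition holds. Thus there are distinct $t_l\in I_l$.

The term therefore has modulus at most $d^{-k}\prod_l\rho_{t_l}$. Each minor has $k!$ terms, and $\|{\wedge^k}X\|$ is at most $\binom dk$ times the largest modulus of a minor. Since $k!\binom dk\le d^k$, this proves (5).

Let $\mathcal E'$ have the same axes as $BL\mathcal E$, with semi-axes $\max\{s'_j,\min_t\rho_t\}$. For some $0\le k\le m$, by (5),
$$v(\mathcal E')=s_1'\cdots s_k'\,(\min_t\rho_t)^{m-k}\le\rho_1\cdots\rho_m .$$
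This is the first inequality of the lemma.

By (5) with $k=1$, we have $\operatorname{ecc}(\mathcal E')\le\max_{t,t'}\rho_t/\rho_{t'}$. Now
$$\frac{\rho_t}{\rho_{t'}}=\frac{s_t}{s_{t'}}\cdot\frac{b_{m+1-t}}{b_{m+1-t'}},$$
and one of the two factors is at most $1$. This gives the second inequality. ∎

## 5. Proof of Theorem A

### Step 1: scales

Let $\gamma:[0,1]\to\Gamma$ be a regular parametrisation. Put $z_j=\gamma(1/j)$ and $z_\infty=\gamma(0)$. For small $\rho>0$, the balls $U_j=B(z_j,\rho j^{-2})$ are pairwise disjoint, lie in a compact subset of $U$, and do not contain $z_\infty$.

The construction has stages $i\ge i_0$, where $i_0$ is large. Let $q$ and $c$ be as in Proposition 6 and Lemma 7. Put $\varepsilon_i=\exp(-i^{1/3})$. Choose integers
$$T_i\in[\varepsilon_i^{-c},\ \varepsilon_i^{-c}+p],\quad T_i\equiv q\nu,\qquad N_i\in[e^{\sqrt i},\ e^{\sqrt i}+p],\quad N_i\equiv\nu .$$
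Put $\tau_i=T_i+N_i$ and $t_i=\sum_{i_0\le j<i}\tau_j$. Then $\tau_i\equiv t_i\equiv0$ and $\tau_{i+1}/\tau_i\to1$. We have
$$T_i=o(\tau_i),\qquad\tau_i=o(t_i).\tag{6}$$

### Step 2: choice of the links

Let $j(i)=(q+1)i$. Stage $i$ is an $\varepsilon_i$-path through $z_{j(i)},\dots,z_{j(i+1)}$. We construct these paths inductively, together with ellipsoids $\mathcal E_i$. Let $\mathcal E_{i_0}$ be the unit ball.

Given $\mathcal E_i$, first choose the *last* link of stage $i$. Use Lemma 7 with $N=N_i$ and $y=f^{t_i+T_i}(x)$. This is allowed because $t_i+T_i+\nu\equiv0$. Let $B_i$ be the matrix of this link.

Lemma 8, applied to $\mathcal E_i$ and $B_i$, gives flags $V,W$. Choose the first $q$ links by Proposition 6, with these flags and with total time $T_i$. Let $L_i$ be their matrix.

Finally put $\mathcal E_{i+1}=2\mathcal E'$, with $\mathcal E'$ given by Lemma 8. Thus
$$B_iL_i\mathcal E_i\subset\tfrac12\mathcal E_{i+1}.\tag{7}$$
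Note that $\|L_i^{\pm1}\|\le e^{O(T_i)}$ and $\|B_i^{\pm1}\|\le e^{O(N_i)}$.

### Step 3: the ellipsoids shrink

Cut an orbit segment into blocks of length $\ell$ in each of the $\ell$ possible ways, and average the resulting submultiplicative bounds. This gives a constant $C$ such that
$$\log\|{\wedge^m}Df^N(a)\|\le\sum_{j<N}\varphi(f^ja)+C\qquad\text{for all }a\text{ and }N.$$
By Lemma 7, (6) and the uniform continuity of $\varphi$, it follows that
$$\log\|{\wedge^m}B_i\|\le\sum_{t_i\le j<t_{i+1}}\varphi(f^jx)+o(\tau_i).$$
Lemma 8 and (6) now give
$$\log v(\mathcal E_i)\le\sum_{j<t_i}\varphi(f^jx)+o(t_i),\qquad\log\operatorname{ecc}(\mathcal E_i)=O(\tau_i)=o(t_i).$$

Let $R_i$ and $r_i$ be the largest and smallest semi-axes of $\mathcal E_i$. We have $R_i\le\operatorname{ecc}(\mathcal E_i)\,v(\mathcal E_i)^{1/m}$. By (7), we also have $r_{i+1}\ge r_i/\|(B_iL_i)^{-1}\|$. So by (2) there is $\kappa>0$ such that, for large $i$,
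$$R_i\le e^{-\kappa t_i},\qquad r_{i+1}\ge R_i\,e^{-O(\tau_i)}.\tag{8}$$

### Step 4: the perturbation

Let $a_j$ be the first point of the link that leaves $z_j$, and let $b_j$ be the last point of the link that arrives there. Let $H_j=HH'$, where $H$ belongs to the leaving link and $H'$ to the arriving one. At $j=j(i_0)$, put $b_j=a_j$ and $H'=I$.

The quantities $|a_j-z_j|$, $|b_j-z_j|$ and $\|H_j-I\|$ are $O(\exp(-c'j^{1/3}))$ for some $c'>0$, uniformly in $i_0$. Define $h$ to be the identity outside $U$, and on $U$ put
$$h(y)=y+\sum_{j\ge j(i_0)}\psi\!\left(\frac{y-z_j}{\rho j^{-2}}\right)\bigl(a_j-b_j+(H_j-I)(y-b_j)\bigr).$$
For each $s$, the $j$-th term has $C^s$ norm $O(j^{2s}\exp(-c'j^{1/3}))$. So $h$ is $C^\infty$, and $h\to\mathrm{id}$ in the $C^\infty$ topology as $i_0\to\infty$.

Fix $i_0$ large. Then $g=f\circ h$ is a diffeomorphism in the given neighbourhood of $f$. It equals $f$ near $\Lambda$, so $\Lambda_g=\Lambda$ and $x_g=x$.

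We have $h(b_j)=a_j$ and $Dh(b_j)=H_j$. The links avoid $U$ at intermediate times, and the last link of each stage has $H=H'=I$. Therefore the points $o_i=b_{j(i)}$ satisfy
$$g^{\tau_i}(o_i)=o_{i+1},\qquad Dg^{\tau_i}(o_i)=B_iL_i .$$

### Step 5: the domain

The first and second derivatives of $g^n$ grow at most exponentially in $n$. By (6) and (8), for large $i$ the set $g^{\tau_i}(o_i+\mathcal E_i)$ lies in $U$. For $w\in\mathcal E_i$, Taylor's formula gives
$$|g^{\tau_i}(o_i+w)-o_{i+1}-B_iL_iw|\le e^{O(\tau_i)}R_i^2\le e^{O(\tau_i)-\kappa t_i}\,r_{i+1}\le\tfrac12r_{i+1}.$$
Together with (7), this shows that for some $i_1$,
$$g^{\tau_i}(o_i+\mathcal E_i)\subset o_{i+1}+\mathcal E_{i+1}\qquad(i\ge i_1).$$
Put
$$D=g^{-t_{i_1}}(o_{i_1}+\operatorname{int}\mathcal E_{i_1}).$$
This is a connected open neighbourhood of $o_{i_0}$. For $t_i\le n<t_{i+1}$ and large $i$,
$$\operatorname{diam}g^n(D)\le e^{O(\tau_i)}R_i\le e^{-\kappa n/2}.$$

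By Lemma 7, $\operatorname{dist}(g^no_{i_0},g^nx)\le\varepsilon_i$ for all but $O(T_i)$ of the times $n\in[t_i,t_{i+1})$. By (6), $D$ follows $x$. The same lemma gives $\omega(D)\supset\Lambda$.

Finally, $z_\infty=\lim o_i$ belongs to $\omega(D)$. Since $h(z_\infty)=z_\infty$, its forward orbits under $f$ and $g$ coincide. So it is not periodic, and $\omega(D)$ is not a periodic orbit.

Suppose two iterates of $D$ meet. Then there are $y\in D$ and $s\ge1$ with $g^s(y)\in D$, so $\operatorname{dist}(g^ny,g^{n+s}y)\to0$. This forces $g^s(z_\infty)=z_\infty$, a contradiction. Hence $D$ is a wandering domain, and Theorem A is proved. ∎

## 6. Proofs of Theorem B and the corollaries

We use two standard facts about a dominated splitting $E\oplus F$ with $\dim F=m$; see [BDV, Appendix B]. First, for invariant measures on the dominated set,
$$\chi_m(\mu)=\int\log|\det Dg|_F|\,d\mu .\tag{9}$$
Second, the splitting persists, and varies continuously, on nearby compact invariant sets of $C^1$-nearby diffeomorphisms.

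**Proof of Theorem B.** Fix $y\in D$ and put $y_n=g^n(y)$. Extend $E$ and $F$ continuously to a neighbourhood of $\omega(D)$. Let $\phi$ be a continuous extension to $M$ of the function $\log|\det Dg|_F|$ on $\omega(D)$.

Let $\mathcal C_a=\{v_E+v_F:|v_E|\le a|v_F|\}$. Choose $\ell$ such that $Dg^\ell\,\mathcal C_a\subset\mathcal C_{a/2}$ over $\omega(D)$, for all $a>0$.

Work in the exponential charts at the points $y_n$. Both $\operatorname{dist}(y_n,\omega(D))$ and $\operatorname{diam}g^n(D)$ tend to $0$. So on the ball of radius $\operatorname{diam}g^n(D)$, the derivative of $g^\ell$ is within $o(1)$ of a constant matrix that has this cone property. Consequently, if the difference of two points of $g^n(D)$ lies in $\mathcal C_a$ with $a\le1$, then the difference of their images under $g^\ell$ lies in $\mathcal C_{a/2+o(1)}$.

Take $n_0$ large, and a small flat $m$-disc $\Delta\subset g^{n_0}(D)$ parallel to $F(y_{n_0})$. By induction, $g^{k\ell}(\Delta)$ is the graph of a Lipschitz map over a uniformly bounded subset of $F(y_{n_0+k\ell})$. The Lipschitz constants are at most $1$ and tend to $0$. In particular, the $m$-volumes of these discs are bounded.

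Their tangent planes approach $F$ and their diameters tend to $0$. Therefore
$$\log\operatorname{vol}_m g^{k\ell}(\Delta)=\sum_{j<k\ell}\phi(y_{n_0+j})+o(k).$$
Hence $\limsup\frac1n\sum_{j<n}\phi(y_j)\le0$. By (9), $\chi_m(\mu)\le0$ for all $\mu\in\mathcal M_g(D)$. ∎

**Proof of Corollary 1.** (b) Sigmund [Si] proved that, for a system with specification, every non-empty compact connected set of invariant probability measures is the set of limit measures of some point. Apply this to the first return map of a mixing component of $\Lambda$. Its invariant measures correspond homeomorphically to those of $f|_\Lambda$. We obtain $x\in\Lambda$ with $\mathcal M_f(x)=\mathcal V$, and Theorem A applies.

(a) Let $Q$ be the given saddle and $\mu_Q$ its periodic measure. After the perturbation of Lemma 1, we still have (T), (F$_m$) and $\chi_m(\mu_Q)<0$. In addition, $Q$ now lies in a horseshoe related to $P$. Let $\mu'$ be another periodic measure of this horseshoe. Since $\chi_m$ is affine, it is negative on a short segment from $\mu_Q$ towards $\mu'$. Apply (b) to this segment. ∎

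**Proof of Corollary 2.** (a) By the definition of $m$, the saddle $P$ is a $k$-focus for each $k<m$ with $k\ne u$. Apply Corollary 1(a).

(b) Suppose the statement fails. Then there are $g_n\to f$ with wandering domains $D_n$ such that the sets $\omega(D_n)$ lie in neighbourhoods shrinking to $X$. These sets are $m$-dominated for large $n$.

Choose $\mu_n\in\mathcal M_{g_n}(D_n)$. The only $f$-invariant probability measure on $X$ is the periodic measure $\mu_P$, so $\mu_n\to\mu_P$. By (9) and the continuity of the splitting, $\chi_m(\mu_n)\to\chi_m(\mu_P)>0$. This contradicts Theorem B. ∎

**Proof of Corollary 3.** We use two known results. Suppose that $H(P)$ is non-trivial and is not $k$-dominated, where $1\le k<d$.

- If $k=u$, an arbitrarily $C^1$-small perturbation creates a homoclinic tangency of the orbit of $P$ [Go, Theorem 1.1].
- If $k\ne u$, an arbitrarily $C^1$-small perturbation creates a $k$-focus related to the continuation of $P$ [BCDG, Proposition 5.2].

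Being related to a $k$-focus is an open property. Countably many local continuations account for all saddles of all diffeomorphisms. A generic $f$ avoids the boundaries of the countably many corresponding open sets. So for generic $f$, the $k$-focus in the second statement exists for $f$ itself.

Let $m=\dim F$. Then $H(P)$ is not $k$-dominated for any $1\le k<m$. If $J(x)<0$, then (1) holds by (9). This forces $u<m$, so $H(P)$ is not $u$-dominated and is therefore non-trivial. The two results above give (T) and (F$_m$), and Theorem A applies.

If $J(x)>0$, then the corresponding quantity for $x_g$ is positive for all $g$ near $f$, by the continuity of the splitting and of the conjugacy. So some $\mu\in\mathcal M_g(x_g)$ has $\chi_m(\mu)>0$. If $D$ follows $x_g$, then $\mu\in\mathcal M_g(D)$. By Theorem B, $\omega(D)$ is not $m$-dominated. Hence it does not lie in a small neighbourhood of $H(P)$. ∎
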